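\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}
\newcommand{\MT}{T_{\rm mix}}
\newcommand{\CT}{T_{\rm cov}}
\newcommand{\tc}{\tau_{\rm cov}}
\newcommand{\tr}{\tau^{(r)}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\negl}{O(\ell^{-\infty})}

\title{Lamplighter chains on fractals: the cutoff time to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate to second order the total variation cutoff of lamplighter chains on
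fractal graphs with $n$ vertices and spectral dimension at least two. At
spectral dimension two, the $\epsilon$-mixing time precedes the corresponding
quantile of the cover time by an amount of exact order $n\log n\log\log n$,
even when the cutoff window is much longer than that. Above dimension two, the
window has order $n$ and the profile is an explicit function of the law of the
cover time. No symmetry or self-similarity is assumed.
\end{abstract}

\section{Introduction}

The $\epsilon$-mixing time $\MT(\epsilon)$ of a finite Markov chain is the first
time at which, from every initial state, its law is within total variation
distance $\epsilon$ of equilibrium. A sequence of chains has cutoff at $a_N$ if
$\MT(\epsilon)/a_N\to1$ for each $\epsilon\in(0,1)$ (see \cite[Chapter 18]{LPW}).
Once cutoff is known, one asks for the correction to $a_N$, for the
\emph{window} $\MT(\epsilon)-\MT(1-\epsilon)$, and for the \emph{profile} of the
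distance inside that window.

In the lamplighter chain on a graph $G$, every vertex carries a lamp with two
states, and a lazy random walker randomizes the lamps that it meets. Mixing is
therefore governed by the unvisited vertices, and its natural time scale is the
expected cover time $\CT$ of $G$. H\"aggstr\"om and Jonasson \cite{HJ} found
cutoff at $\frac12\CT$ on complete graphs and none on cycles. Peres and Revelle
\cite{PR} proved cutoff at $\CT$ on two-dimensional tori, and Miller and Peres
\cite{MP} proved cutoff at $\frac12\CT$ on a large class of locally transient
graphs. The thin tori of \cite{DDMP} realize the thresholds in between.

Dembo, Kumagai and Nakamura \cite{DKN} treat graphs with volume growth exponent
$d_f$ that satisfy a parabolic Harnack inequality with walk dimension $d_w$.
Their main theorem states that there is no cutoff when the spectral dimension
$d_s=2d_f/d_w$ is below two, and that there is cutoff at $\frac12\CT$ when
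$d_s>2$. They leave open the case $d_s=2$, remarking that a universal answer
there would have to be cutoff at $\CT$. Such universality is questioned in
\cite[Section 1.2]{DDMP}.

For the cover time itself, finer results are available on graphs with symmetry.
Gumbel fluctuations are proved in \cite{Bel} for tori of dimension at least
three, and in \cite{BHT} for a wide class of transitive graphs. For the
two-dimensional torus, the leading term, second term and limit law are found in
\cite{DPRZ}, \cite{Abe} and \cite{Zhou}, respectively.

We work under the hypotheses of \cite{DKN}, where no explicit expansion of the
cover time can be expected, and compare the lamplighter chain directly with the
law of the cover time. For graphs with $n$ vertices, Theorem \ref{thm:main}
gives the following.
\begin{itemize}
\item If $d_s=2$, cutoff always occurs at $\CT$. Moreover, each mixing time
precedes the matching quantile of the cover time by order $n\log n\log\log n$.
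\item If $d_s>2$, then $\MT(\epsilon)=\frac12\CT+O(n)$, the window has order $n$,
and the profile is explicit.
\end{itemize}

\subsection{Framework and main results}

Let $(G^{(N)},\mu^{(N)})$ be finite connected graphs with symmetric positive
edge weights. We suppress $N$ from the notation. Write $V$ for the vertex set,
$d(\cdot,\cdot)$ for the graph distance, $B(x,r)$ for closed balls and $R$ for
the diameter, and put
\[
n:=\sharp V,\qquad \ell:=\log n,\qquad \Delta:=n\,\ell\log\ell .
\]
Let $\mu_x=\sum_y\mu_{xy}$, $\mu(A)=\sum_{x\in A}\mu_x$ and $\pi(x)=\mu_x/\mu(V)$.
The positive constants $c,C$ may change from line to line, but do not depend on
$N$, vertices or times, and $a\asymp b$ means $cb\le a\le Cb$. All estimates are
asserted for large $N$. The two assumptions below are those of \cite{DKN}.

\begin{Assumption}\label{ass:vol}
We have $R\to\infty$. On all edges, $\mu_{xy}\asymp1$ and $\mu_{xy}/\mu_x\ge c$.
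For some $d_f\ge1$, $\mu(B(x,r))\asymp r^{d_f}$ for all $x$ and $1\le r\le R$.
\end{Assumption}

\begin{Assumption}\label{ass:phi}
For some $d_w\ge2$ the following holds whenever $\rho\le cR$ and
$2\rho\le s\asymp\rho^{d_w}$. If $u\ge0$ solves
$u(t+1,x)=\sum_y\frac{\mu_{xy}}{\mu_x}u(t,y)$ on $[0,4s]\times B(z,2\rho)$, then
\[
\max_{[s,2s]\times B(z,\rho)}u(t,x)\le
C\min_{[3s,4s]\times B(z,\rho)}\{u(t,x)+u(t+1,x)\}.
\]
\end{Assumption}

The lazy walk $X$ holds with probability $\frac12$ and moves from $x$ to $y$ with
probability $\mu_{xy}/(2\mu_x)$. Its transition probabilities are $P_t(x,y)$, and
$p_t(x,y)=P_t(x,y)/\mu_y$. Let $\tau_A$ be the hitting time of $A$, let
$U_t=V\setminus\{X_0,\dots,X_t\}$, and let $\tc$ be the first $t$ with
$U_t=\emptyset$. The mean and the quantiles of the cover time are
\[
\CT:=\max_xE_x\tc,\qquad
\CT(\epsilon):=\min\{t:\max_xP_x(\tc>t)\le\epsilon\}.
\]

A step of the lamplighter chain randomizes the current lamp, makes a step of $X$,
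and randomizes the lamp at the new position. We code the lamps by
$\sigma\in\{\pm1\}^V$, and by symmetry we may start from $\sigma\equiv1$. Given
the walk, the lamps at time $t\ge1$ equal $1$ on $U_t$ and are independent and
uniform elsewhere. The invariant law is the product of the uniform law and $\pi$.
Let $D_x(t)$ be the total variation distance from this law at time $t$ when
$X_0=x$, so that $\MT(\epsilon)=\min\{t:\max_xD_x(t)\le\epsilon\}$.

\begin{Theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:vol} and \ref{ass:phi} hold.

\smallskip\noindent
(a) If $d_f=d_w$, there are $c,C>0$ such that for each $\epsilon\in(0,1)$ and
all large $N$,
\[
c\,n\log n\log\log n\ \le\ \CT(\epsilon)-\MT(\epsilon)\ \le\
C\,n\log n\log\log n .
\]
In particular, there is cutoff at $\CT\asymp n(\log n)^2$.

\smallskip\noindent
(b) If $d_f>d_w$, put $\Lambda(t):=E_\pi[\sharp U_t]$. Then, uniformly in $x$ and $t$,
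\[
D_x(t)=\erf\Big(\sqrt{\Lambda(2t)/8}\Big)+o(1),\qquad
P_x(\tc\le t)=e^{-\Lambda(t)}+o(1).
\]
For fixed $0<\epsilon<\epsilon'<1$ we have $\MT(\epsilon)=\frac12\CT+O(n)$ and
$\MT(\epsilon)-\MT(\epsilon')\asymp n$.
\end{Theorem}

Here $\erf(s)=2\pi^{-1/2}\int_0^se^{-u^2}du$. Together with
\cite[Theorem 1.4(a)]{DKN}, the theorem shows that cutoff occurs in this class
exactly when $d_s\ge2$.

\begin{Remark}
The quantile in part (a) cannot be replaced by the mean $\CT$, because the
critical window can be as long as $n(\log n)^{3/2}$ (Proposition
\ref{prop:window}). Part (a) gives the exact order of the correction. We do not
identify its coefficient.
\end{Remark}

Part (a) rests on three results about the walk, in all of which we suppose that
Assumptions \ref{ass:vol} and \ref{ass:phi} hold with $d_f=d_w$. Let $\tr$ be the
first time by which $X$ has met every ball of radius $r$. We write $\negl$ for a
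quantity that is $O(\ell^{-b})$ for every $b$, uniformly in $x$ and $t$, and call
an event of such probability \emph{negligible}. The first result says that few
vertices remain once the last unvisited ball is gone.

\begin{Proposition}\label{prop:few}
There is $A<\infty$ such that for every fixed $a>0$ and $r=\ell^a$,
\[
P_x\big(\sharp U_{\tr}>r^A\big)=\negl .
\]
\end{Proposition}

Covering those few vertices nevertheless delays the whole distribution.

\begin{Proposition}\label{prop:delay}
For every fixed $a>0$, $r=\ell^a$ and all $t$,
\[
P_x(\tr>t)\le P_x(\tc>t+ca\Delta)+\negl .
\]
\end{Proposition}

An unvisited ball of radius $\ell$ can be detected from the lamps, as in
\cite{PR}, whereas $\sqrt\ell$ unvisited vertices cannot. The two propositions
thus trap $D_x$ between two translates of the tail of $\tc$. To pass to
quantiles, we need to know that this tail has no flat stretches.

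\begin{Proposition}\label{prop:flat}
For every fixed $\eta>0$ and all $t$,
\[
P_x(\tc\le t)\,P_x(\tc>t)\le C\ell^4\,P_x(|\tc-t|\le\eta\Delta)+\negl .
\]
\end{Proposition}

Section \ref{sec:ex} gives examples and Section \ref{sec:rw} collects the random
walk estimates. The results on covering are proved in Section \ref{sec:cov}, and
Theorem \ref{thm:main} in Section \ref{sec:lamp}.

\section{Examples and the size of the window}\label{sec:ex}

\begin{Example}[Sierpinski carpets]
By \cite[Section 2]{DKN}, generalized Sierpinski carpet graphs with weights
$\mu_{xy}\asymp1$ satisfy both assumptions. If a central block of $b^d$ cubes is
removed from $L^d$ and $b^{d-1}<L^{d-1}-L$, then $d_f>d_w$. Theorem
\ref{thm:main}(b) gives the window and profile for these graphs, whatever the
weights.
\end{Example}

\begin{Example}[Weighted planar tori]\label{ex:torus}
Give $\mathbb Z_N^2$ arbitrary weights in a fixed interval $[\delta,1]$.
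Delmotte's parabolic Harnack inequality \cite{Del}, applied to the periodic lift
to $\mathbb Z^2$, shows that both assumptions hold with $d_f=d_w=2$. So Theorem
\ref{thm:main}(a) applies.
\end{Example}

For unit weights, the cover time of the torus fluctuates on the scale $n\ell$
\cite{Zhou}, which is shorter than the correction $\Delta$. Changing the weights
on a vanishing fraction of the edges can reverse this order, as we prove in
Section \ref{sec:window}.

\begin{Proposition}\label{prop:window}
In Example \ref{ex:torus}, give weight $\delta$ to the edges of a box $\cB$ of
side $\lfloor\sqrt N\rfloor$, and weight $1$ to all others. If $\delta$ is a small
enough constant, then for fixed $0<\epsilon<\epsilon'<1$,
\[
\CT(\epsilon)-\CT(\epsilon')\ge c\,(\epsilon'-\epsilon)\,n\ell^{3/2}.
\]
By Theorem \ref{thm:main}(a), the same bound holds for
$\MT(\epsilon)-\MT(\epsilon')$.
\end{Proposition}

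\section{Random walk estimates under Assumptions \ref{ass:vol} and \ref{ass:phi}}
\label{sec:rw}

Assumption \ref{ass:vol} gives $\mu_x\asymp1$ and $n\asymp\mu(V)\asymp R^{d_f}$.
Put $T:=\lceil R^{d_w}\rceil$. By \cite[Proposition 3.1]{DKN}, the non-lazy walk
satisfies the two bounds below, the second with $p_t+p_{t+1}$ on the left.
Averaging over the binomial number of moves transfers them to $X$. (For the lower
bound with $t$ bounded or $t\le8d(x,y)$, just follow a geodesic.) Thus, for
$1\le t\le2T$,
\begin{align}
p_t(x,y)&\le Ct^{-d_f/d_w}\exp\big[-c\,(d(x,y)^{d_w}/t)^{1/(d_w-1)}\big],
\label{eq:up}\\
p_t(x,y)&\ge c\,t^{-d_f/d_w}\exp\big[-C(d(x,y)^{d_w}/t)^{1/(d_w-1)}\big]
\quad\text{if }t\ge d(x,y).\label{eq:low}
\end{align}
Taking $t=T$ and using Doeblin's argument, we get for some $c_*>0$ and all $t\ge T$,
\begin{equation}\label{eq:mix}
P_t(x,y)\ge c_*\pi(y),\qquad |P_t(x,y)/\pi(y)-1|\le Ce^{-ct/T}.
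\end{equation}
Let $1\le\rho\le\sqrt R$. By \eqref{eq:up}, at time $C\rho^{d_w}$ the walk is in a
given ball of radius $\rho$ with probability at most $\frac12$. Hence
\begin{equation}\label{eq:exit}
E_y\tau_{B(z,\rho)^c}\le C\rho^{d_w}.
\end{equation}
Finally, Assumption \ref{ass:phi} contains the elliptic Harnack inequality: a
non-negative function that is harmonic in $B(z,2\rho)$ has comparable values on
$B(z,\rho)$.

\subsection{Critical case: $d_f=d_w$}

Set $\gamma_v(\rho):=\sum_{0\le t\le\rho^{d_f}}p_t(v,v)$ and
$u_v(y):=E_y\tau_v/\mu(V)$. By \eqref{eq:up} and \eqref{eq:low},
\begin{equation}\label{eq:gamma}
c\log(\rho'/\rho)-C\le\gamma_v(\rho')-\gamma_v(\rho)\le C\log(\rho'/\rho)+C,
\qquad 1\le\rho\le\rho'\le R .
\end{equation}

\begin{Lemma}\label{lem:pot}
(a) For some $\beta>0$ and all $t\ge1$,
$|p_t(y,z)-p_t(v,z)|\le Ct^{-1}(d(y,v)^{d_f}/t)^\beta$.

\noindent(b) $u_v(y)=\gamma_v(d(v,y))+O(1)$.

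\noindent(c) If $2\le\rho\le\sqrt R$, $v\in B(z,\rho/2)$ and $y\in B(z,\rho)$, then
\[
P_y(\tau_{B(z,\rho)^c}<\tau_v)=\frac{\gamma_v(d(v,y))+O(1)}{\gamma_v(\rho)} .
\]
\end{Lemma}

\begin{proof}
(a) Run two walks that are at distance $\rho\ge1$ for $2\lceil\rho^{d_f}\rceil$
steps, coupling their endpoints maximally. Their new distance $\rho'$ satisfies
$P(\rho'=0)\ge c$ by \eqref{eq:low}, and $E\rho'^2\le C\rho^2$ by \eqref{eq:up}.
For small $\beta$, H\"older's inequality gives
$E\rho'^{\beta d_f}\le(1-c/2)\rho^{\beta d_f}$. Iterating, we couple the walks from
$y$ and $v$ at a time $\varsigma$ with $E\varsigma^\beta\le Cd(y,v)^{\beta d_f}$.
The difference in (a) is at most
$2P(\varsigma>\lfloor t/2\rfloor)\max_w|p_{\lceil t/2\rceil}(w,z)-1/\mu(V)|$,
and the maximum is at most $C/t$ by \eqref{eq:up} and \eqref{eq:mix}.

(b) We have $u_v(y)=\sum_{t\ge0}(p_t(v,v)-p_t(y,v))$ (see \cite[Section 2.2]{AF}).
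The terms with $t>d(v,y)^{d_f}$ sum to $O(1)$ by (a). Over the other $t$, the sum
of $p_t(y,v)$ is $O(1)$ by \eqref{eq:up}.

(c) The process $u_v(X_t)+t/\mu(V)$ is a martingale until $\tau_v$. Stop it at
$\tau_v\wedge\tau_{B(z,\rho)^c}$. The time term has mean $O(1)$ by \eqref{eq:exit},
while $u_v(v)=0$ and $u_v=\gamma_v(\rho)+O(1)$ at the exit points.
\end{proof}

By (b), all mean hitting times are at most $Cn\ell$, so
\begin{equation}\label{eq:tail}
P_y(\tau_v>t)\le Ce^{-ct/(n\ell)} .
\end{equation}
The Paley--Zygmund inequality then shows that for each $c>0$ there is $c'>0$ such
that, for non-empty $W\subseteq V$,
\begin{equation}\label{eq:pz}
E_y\tau_W\ge cn\ell\quad\Longrightarrow\quad P_y(\tau_W\ge c'n\ell)\ge c' .
\end{equation}

\begin{Lemma}\label{lem:order}
There are $t_-\asymp t_+\asymp n\ell^2$ with $P_x(2t_-<\tc\le t_+)\ge1-n^{-c}$.
Moreover $\CT\asymp n\ell^2$, and $\tc/\CT\to1$ in probability from any starting
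points.
\end{Lemma}

\begin{proof}
The upper bounds follow from \eqref{eq:tail} and a union bound. For the lower
bound we use Matthews' method \cite{Mat}. Take a $\sqrt R$-separated set
consisting of $x$ and at least $n^{1/3}$ other vertices, and order the latter
uniformly at random. Call $j$ a record if the $j$-th vertex is first visited after
all its predecessors. These events are independent with probabilities $1/j$, so
there are at least $c\ell$ records, except with probability $n^{-c}$. Given the
ordering, we know whether $j$ is a record once its predecessors are visited. If it
is, then by Lemma \ref{lem:pot}(b) and \eqref{eq:pz} the further wait is at least
$cn\ell$ with conditional probability at least $c$. A binomial tail bound gives
the first two claims. The last is Aldous' theorem \cite{Ald}, which gives
concentration whenever $\max_{y,v}E_y\tau_v=o(\CT)$.
\end{proof}

We shall also cut the walk at random times. Put $\theta:=2T/c_*\asymp n$ and
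$\lambda:=\theta/(1+\theta)$. Let $\zeta_1,\zeta_2,\dots$ be independent of each
other and of $X$, with $P(\zeta_i=s)=(1-\lambda)\lambda^s$ for $s\ge0$, so that
$E\zeta_i=\theta$. Cut the path into consecutive \emph{blocks} of durations
$\zeta_i$, the $i$-th going from $z_{i-1}$ to $z_i$. Given $(z_i)$, the blocks are
independent. With $g(y,z):=\sum_t\lambda^tp_t(y,z)$, the chain $(z_i)$ has kernel
$\Pi(y,z)=(1-\lambda)\mu_zg(y,z)$. By \eqref{eq:up} and \eqref{eq:mix},
\begin{equation}\label{eq:Pi}
c\le g(y,z)\le C\ell,\qquad c\,\pi(z)\le\Pi^j(y,z)\le C\ell\,\pi(z)\quad(j\ge1).
\end{equation}
Since $\zeta_i$ is memoryless, a block conditioned to end at $z$ is a
time-homogeneous killed Markov chain.

\begin{Lemma}\label{lem:miss}
Let $r=r_N\to\infty$ with $r\le e^{\sqrt\ell}$. If $d(y,v)=r$ and $d(v,z)>2r$, then
a block from $y$ conditioned to end at $z$ misses $v$ with probability at least
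$c\log r/\ell$.
\end{Lemma}

\begin{proof}
The block visits $v$ with probability
$\frac{g(y,v)}{g(v,v)}\cdot\frac{g(v,z)}{g(y,z)}$. As in Lemma \ref{lem:pot}(b),
$g(v,v)-g(y,v)\ge c\log r$, so the first factor is at most $1-c\log r/\ell$. It
suffices to show that the second is at most $1+C/\ell$. Let $\rho=d(v,z)$, so that
$\rho/2\le d(y,z)\le2\rho$.

If $\rho\le\sqrt R$, then $g(y,z)\ge c\ell$ by \eqref{eq:low}. Also
$|g(v,z)-g(y,z)|\le C$, by \eqref{eq:up} for $t\le\rho^{d_f}$ and Lemma
\ref{lem:pot}(a) for larger $t$. If $\rho>\sqrt R$, only times $t\ge\rho/2$
contribute. Lemma \ref{lem:pot}(a) then gives
$|g(v,z)-g(y,z)|\le C(r^{d_f}/\rho)^\beta\le1/\ell$, while $g(y,z)\ge c$.
\end{proof}

\subsection{Transient case: $d_f>d_w$}

Put $\alpha:=d_f/d_w>1$, $T':=\lceil T\ell^2\rceil$ and
$\Theta:=\lceil\sqrt{nT}\rceil$. Both $T'/\Theta$ and $\Theta/n$ are at most
$n^{-c}$. By \eqref{eq:up} and \eqref{eq:mix},
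\begin{equation}\label{eq:trans}
P_s(y,z)\le C(1+s)^{-\alpha}+C/n\quad(s\ge0),\qquad
|P_s(y,z)/\pi(z)-1|\le n^{-10}\quad(s\ge T').
\end{equation}
Fix $M\ge2$ and consider sets with $1\le\sharp W\le M$. With $\tau_W^+$ the first
positive time in $W$, reversibility gives
$P_\pi(\tau_W=s)=\sum_{w\in W}\pi(w)P_w(\tau_W^+>s)$. Define the hitting rate
$\kappa(W):=P_\pi(\tau_W=\Theta)$. By \eqref{eq:trans}, for $s\le\Theta$,
\[
0\le P_\pi(\tau_W=s)-\kappa(W)\le CM^2n^{-1}\big((1+s)^{1-\alpha}+\Theta/n\big).
\]
Thus for each $\eta>0$ there is $c>0$ with
\begin{equation}\label{eq:rate}
P_\pi(\tau_W\le s)=s\big(\kappa(W)+O(n^{-1-c})\big),\qquad n^\eta\le s\le\Theta .
\end{equation}

\begin{Lemma}\label{lem:cap}
With constants that do not depend on $M$,
\[
c(\sharp W)^{1-1/\alpha}\le n\kappa(W)\le C\sharp W,\qquad
\kappa(\{v,w\})\ge\frac{\kappa(v)+\kappa(w)}2+\frac cn\quad(v\ne w).
\]
\end{Lemma}

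\begin{proof}
Clearly $\kappa(W)\le\pi(W)$. Counting visits to $W$ gives
$\Theta\pi(W)\le P_\pi(\tau_W\le\Theta)\max_y\sum_{s\le\Theta}P_s(y,W)$. The last
sum is at most $C(\sharp W)^{1/\alpha}$, by \eqref{eq:trans} and $P_s(y,W)\le1$.
The first claim now follows from \eqref{eq:rate}.

In particular, one of $v,w$, say $v$, has $P_v(\tau^+_{\{v,w\}}>\Theta)\ge c$. By
reversibility, for each $s\le\Theta$ the stationary walk has probability at least
$c/n$ of being at $v$ at time $s$ and making no other visit to $\{v,w\}$ in
$[0,\Theta]$. These events are disjoint, so
$2P_\pi(\tau_{\{v,w\}}\le\Theta)-P_\pi(\tau_v\le\Theta)-P_\pi(\tau_w\le\Theta)
\ge c\Theta/n$. Apply \eqref{eq:rate} again.
\end{proof}

Fix $\eta\in(0,1/(2d_f))$, and let $S:=\lceil n^\eta\rceil\le T$ and
$\cS:=\sigma(X_{iS}:i\ge0)$. Given $\cS$, the pieces $X[iS,(i+1)S]$ are
independent, and each stays within distance $S$ of its starting point. The next
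lemma shows that this conditioning hardly changes the chance of being unvisited.

\begin{Lemma}\label{lem:skel}
Let $t\le n\ell^2$ be a multiple of $S$. Put $q_W:=P_x(W\subseteq U_t\mid\cS)$ and
$a_v:=e^{-t\kappa(v)}$. For some $c=c(\eta,M)>0$:

\noindent(a) except with probability $e^{-n^c}$, we have
$q_W\le(1+n^{-c})e^{-t\kappa(W)}$ whenever $1\le\sharp W\le M$;

\noindent(b) $E_x|q_v-a_v|\le n^{-c}a_v$ whenever $d(x,v)\ge S$.
\end{Lemma}

\begin{proof}
Let $h_i=h(X_{iS},X_{(i+1)S})$ be the conditional probability that the $i$-th piece
meets $W$, so that $q_W=\prod_{i<t/S}(1-h_i)$. With $J=\lfloor\Theta/S\rfloor$, we
claim that
\begin{equation}\label{eq:h}
E_\pi h_0=S\big(\kappa(W)+O(n^{-1-c})\big),\qquad
\sum_{0\le i<J}E_\pi[h_0h_i]\le Sn^{-1-c}.
\end{equation}
The first part is \eqref{eq:rate}. For $i\ge1$, $E_\pi[h_0h_i]$ is the probability
that both pieces meet $W$. By \eqref{eq:trans}, these terms sum to at most
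$Cn^{-1}\sum_{s\le S}((1+s)^{1-\alpha}+\Theta/n)$, which is small enough.

For $i=0$, reversibility gives
\[
E_\pi h_0^2=E_\pi[h_0;\tau_W\le S]\le
\sum_{w\in W}\sum_{s\le S}\pi(w)\,E\,h(Y_s,Y'_{S-s}),
\]
where $Y,Y'$ are independent walks from $w$. Put $f(y)=\sum_{j\le S}P_j(y,W)$.
Summing over the time of a visit to $W$, we get
$h(y,z)P_S(y,z)\le CS^{-\alpha}(f(y)+f(z))$. Moreover
$Ef(Y_s)\le C(1+s)^{1-\alpha}$. For any $\delta>0$, \eqref{eq:up} shows that
$d(Y_s,Y'_{S-s})\le S^{1/d_w}(c\delta\log S)^{1-1/d_w}$ except with probability
$S^{-c(\delta)}$. In that case $P_S(Y_s,Y'_{S-s})\ge S^{-\alpha-\delta}$ by
\eqref{eq:low}. Hence
\[
E_\pi h_0^2\le Cn^{-1}\sum_{s\le S}\big(S^{-c(\delta)}+S^\delta(1+s)^{1-\alpha}\big),
\]
and a small $\delta$ gives \eqref{eq:h}.

(a) Group the pieces into periods of $\lceil T'/S\rceil+J$ pieces. Let $H$ be the
sum of the last $J$ of the $h_i$ in one period. By \eqref{eq:trans} and
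\eqref{eq:h}, for $\vartheta\ge1$ the conditional mean of $e^{-\vartheta H}$, given
the earlier periods, is at most
$1-\vartheta JS\kappa(W)+C\vartheta^2JSn^{-1-c}$. The pieces left out have total
length $O(n^{1-c})$. So for some $c'>0$,
\[
E_x\exp\Big(-\vartheta\sum_ih_i\Big)\le
\exp\big(-\vartheta t\kappa(W)+\vartheta^2n^{-c'}\big).
\]
Taking $\vartheta=n^{c'/2}$, we obtain
\begin{equation}\label{eq:hlow}
P_x\Big(\sum_ih_i<t\kappa(W)-n^{-c'/4}\Big)\le\exp(1-n^{c'/4}).
\end{equation}
A union bound over $W$ proves (a).

(b) Take $W=\{v\}$. The pieces starting before time $T'$ contribute at most
$2\sum_{S\le s\le2T'}P_s(x,v)\le n^{-c}$ to $E_x\sum_ih_i$. For the others use
\eqref{eq:trans} and \eqref{eq:h}. This gives $E_x\sum_ih_i^2\le n^{-c}$ and
$E_x\sum_ih_i\le t\kappa(v)+n^{-c}$. With \eqref{eq:hlow}, it follows that
$E_x|\sum_ih_i-t\kappa(v)|\le n^{-c}$. Since $(1-h)e^h\ge1-h^2$,
\[
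q_v/a_v\ge1-\sum_ih_i^2-\Big|\sum_ih_i-t\kappa(v)\Big| .
\]
This bounds $E_x(1-q_v/a_v)_+$. The other side follows from (a) and
$1/a_v\le e^{C\ell^2}$.
\end{proof}

\section{Cover time: proofs of the propositions}\label{sec:cov}

We take $d_f=d_w$ in Sections \ref{sec:few}--\ref{sec:window}.

\subsection{Proof of Proposition \ref{prop:few}}\label{sec:few}

As in \cite{DPRZ}, we count excursions across annuli at many scales. Here the
typical counts around a late point are unknown. We show instead that, whatever
they are, many chances for an unvisited vertex force an unvisited ball. None of the
constants $\epsilon_0,L,K,K_1,K',K_2$, chosen below in this order, depends on $a$.

\medskip\noindent\emph{Scales and excursions.}
Let $k_0=\lceil2\log r\rceil$. The \emph{scales} are $k_0,2k_0,4k_0,\dots,k_*$,
where $\epsilon_0\ell/2<k_*\le\epsilon_0\ell$. There are $O(\log\ell)$ of them. By
\eqref{eq:tail}, we can fix $\epsilon_0$ so small that $e^{k_*}\le R^{1/4}$ and that
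$B_0:=B(x,e^{2k_*})$ is covered by time $t_-$, except with probability $n^{-c}$.

At each scale $k$, choose a maximal $e^k$-separated set of \emph{centers} in
$V\setminus B_0$. Partition $V\setminus B_0$ into \emph{cells} $Q_z$ with
$z\in Q_z\subseteq B(z,e^k)$. The inner and outer balls of $z$ are $B(z,4e^k)$ and
$B(z,Le^k)$, where $L\ge10$ is a large constant. A \emph{$z$-excursion} runs from an
entrance into the inner ball until the next exit from the outer ball.

A family $\cC$ of centers of scale $k$ is \emph{sparse} if its points are more than
$3Le^k$ apart. By Assumption \ref{ass:vol}, the centers of each scale split into at
most $C$ sparse families, which we call \emph{classes}. For sparse $\cC$, let
$\cF_\cC$ be generated by the sequence of path pieces, endpoints included, that
remain when all excursions of $\cC$ are cut out. Given $\cF_\cC$, those excursions
are independent, and each is a walk conditioned on its exit point.

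For $v\in Q_z$ and $z\in\cC$, let $E_k(v,j)$ be the event that the first $j$
$z$-excursions miss $v$, and $E_k^r(v,j)$ the event that they miss $B(v,r)$. Denote
their probabilities given $\cF_\cC$ by $q(v,j)$ and $q^r(v,j)$. We set
$E_k(v,\infty)=\emptyset$.

We use the following \emph{nesting property}. Let $\cC'$ be a sparse family of scale
$k'<k$, each of whose cells meets a cell of $\cC$. Then the excursions of $\cC'$
stay inside the inner balls of $\cC$. Hence $\cF_\cC\subseteq\cF_{\cC'}$. For the
same reason, $E_k(v,j)\in\cF_{\cC'}$ if $v$ lies in a cell of $\cC$ and in no outer
ball of $\cC'$.

\begin{Lemma}\label{lem:exc}
For $v,w\in Q_z$ and $j\ge0$,
\begin{gather}
e^{-C/k}\le\frac{q(v,j+1)}{q(v,j)}\le e^{-c/k},\qquad
q^r(v,j)\ge r^{-Cj/k^2}q(v,j),\label{eq:one}\\
P\big(E_k(v,j)\cap E_k(w,j)\mid\cF_\cC\big)\le
d(v,w)^{-cj/k^2}\sqrt{q(v,j)q(w,j)}\quad\text{if }d(v,w)\ge C.\label{eq:two}
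\end{gather}
\end{Lemma}

\begin{proof}
Consider one excursion, from $y$ to $\omega$, with conditional law $\bar P$. Let
$H(y')$ be the probability that the walk from $y'$ leaves the outer ball at
$\omega$. By the Harnack inequality, $H\asymp H(y)$ on $B(z,5e^k)$. For large $L$,
Lemma \ref{lem:pot}(c) and \eqref{eq:gamma} give
\begin{equation}\label{eq:hitv}
P_{y'}(\text{hit $v$ before leaving the outer ball})\asymp1/k
\qquad\text{if }|d(y',z)-4e^k|\le1 .
\end{equation}
The Markov property at $\tau_v$ gives $b_v:=\bar P(\text{hit }v)\asymp1/k$, which is
the first part of \eqref{eq:one}.

Since $r\le e^{k/2}$, a walk from $B(v,r)$ hits $v$ before leaving the outer ball
with probability at least $c$. So, by \eqref{eq:hitv}, the unconditioned excursion
reaches $B(v,r)$ with probability at most $C/k$. By Lemma \ref{lem:pot}(c), it then
leaves the inner ball before $\tau_v$ with probability at most $C\log r/k$. At that
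moment $H\asymp H(y)$. Thus
$\bar P(\text{hit }B(v,r),\text{ miss }v)\le C\log r/k^2$, which gives the second
part of \eqref{eq:one}.

Next, the unconditioned excursion reaches $\{v,w\}$ with probability at least $c/k$.
Say it first does so at $v$. By Lemma \ref{lem:pot}(c), it then leaves the inner
ball before $\tau_w$ with probability at least $c\log d(v,w)/k$. From the point $y'$
so reached, it misses $w$ and exits at $\omega$ with probability at least
$H(y')-CH(w)/k\ge cH(y)$, by \eqref{eq:hitv}. Hence
$b:=\bar P(\text{hit exactly one of }v,w)\ge c\log d(v,w)/k^2$, and
\[
\bar P(\text{miss $v$ and $w$})=\frac{(1-b_v)+(1-b_w)-b}2
\le\sqrt{(1-b_v)(1-b_w)}+\frac C{k^2}-\frac b2 .
\]
For large $d(v,w)$ the term $C/k^2$ is at most $b/4$. Multiplying over the $j$
excursions gives \eqref{eq:two}.
\end{proof}

Call a cell of scale $k$ \emph{light} if at most $Kk^2$ of its excursions are
completed by time $\tr$. The integer $K$ is taken large enough for Step 1, and so
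that $cK\ge2d_f+2$ for the constant $c$ of Lemma \ref{lem:exc}.

\medskip\noindent{\sf Step 1.}
\emph{Outside a negligible event, all cells of scale $k_*$ are light.}
For large $L$, Lemma \ref{lem:pot}(b) shows that at the end of a $z$-excursion,
$u_z$ exceeds its maximum over the inner ball by at least $1$. By optional stopping,
\eqref{eq:exit} and $u_z\le C\ell$, the walk then leaves $B(z,\sqrt R)$ before
returning to the inner ball with probability at least $c/\ell$. From there, the mean
time to return is at least $cn\ell$, again by Lemma \ref{lem:pot}(b). So by
\eqref{eq:pz}, each gap between $z$-excursions lasts at least $cn\ell$ with
conditional probability at least $c/\ell$.

Only $C\ell$ such gaps fit into $[0,t_+]$. For large $K$, a binomial tail bound
shows that more than $Kk_*^2$ $z$-excursions are completed by time $t_+$ with
probability at most $n^{-2}$. Sum over $z$, and use $\tr\le\tc$ and Lemma
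\ref{lem:order}.

\medskip
For a class $\cC$, let $N_z(i)$ be the number of $z$-excursions among the first $i$
excursions of $\cC$. These numbers are $\cF_\cC$-measurable. For $v\in Q_z$, the
ball $B(v,r)$ is visited only during $z$-excursions. Therefore
\begin{equation}\label{eq:key}
E_k^r(v,j)\text{ with }j\ge N_z(i)\quad\Longrightarrow\quad
\text{the first $i$ excursions of $\cC$ end before }\tr .
\end{equation}

\noindent{\sf Step 2.}
\emph{For each class $\cC$ of scale $k$ there is an $\cF_\cC$-measurable set
$\Gamma_\cC$ of at most $e^{K_1k}$ vertices which, outside a negligible event,
contains all light cells of $\cC$.}
By \eqref{eq:one}, $q^r(z,Kk^2)\ge e^{-C_1k}$ for some $C_1=C_1(K)$. Let $i$ be the
first index at which at most $\lceil e^{(C_1+1)k}\rceil$ centers of $\cC$ have
$N_z(i)\le Kk^2$. Let $\Gamma_\cC$ be the union of their cells.

If $i=0$ there is nothing to prove. Otherwise there are exactly
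$\lceil e^{(C_1+1)k}\rceil$ such centers. By conditional independence,
$E_k^r(z,Kk^2)$ holds for one of them, except with probability
$\exp(-e^k)\le e^{-r}$. The claim follows from \eqref{eq:key}.

\medskip
Fix an integer $K'>K$ with $cK'\ge2K_1+d_f+1$, and put $K_2=2CK'+1$, where $c,C$ are
as in \eqref{eq:one}. A \emph{test} of scale $k$ consists of a non-random sparse
family $\cC$ and $\cF_\cC$-measurable numbers $j(v)\le\infty$, indexed by the
vertices of its cells, such that
\[
\sum_vq(v,j(v))\le r^{K_2}.
\]
A vertex $v$ \emph{passes} the test if $E_k(v,j(v))$ holds, and $E_{k'}(v,Kk'^2)$
holds at every scale $k'<k$.

\medskip\noindent{\sf Step 3.}
\emph{Outside a negligible event, at most $r^{K_2+2d_f+1}$ vertices pass a given
test.}
Given $\cF_\cC$, the events $\bigcup_{v\in Q_z}E_k(v,j(v))$ are independent, and
their probabilities sum to at most $r^{K_2}$. So, except with probability $e^{-cr}$,
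at most $3r^{K_2}$ cells contain a passing vertex.

It remains to bound the number of passing vertices in one cell. Fix $b>0$, and put
$\rho_{k'}=4Le^{k'}$ and $J(k')=\lceil b\log\ell/k'\rceil$. For $k'<k$ and
$J=J(k')$, consider vertices $v,v_1,\dots,v_J$ of one cell of $\cC$ that lie in
$B(v,\rho_{2k'})$ and are pairwise more than $\rho_{k'}$ apart. The scale $k'$
centers of $v_1,\dots,v_J$ form a sparse family $\cC'$, and
$E_k(v,j(v))\in\cF_{\cC'}$ by nesting. Conditioning on $\cF_{\cC'}$ and using
\eqref{eq:one}, all these vertices pass with probability at most
$P(E_k(v,j(v)))e^{-cKk'J}$. Summing over the choices of vertices gives at most
\[
r^{K_2}\big(Ce^{2d_fk'}e^{-cKk'}\big)^J\le r^{K_2}e^{-k'J}\le r^{K_2}\ell^{-b}.
\]

Suppose that no such configuration passes, for any $k'<k$. Then within each cell,
the passing vertices at distance at most $\rho_{2k'}$ from a passing vertex are
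covered by $J(k')$ balls of radius $\rho_{k'}$ centered at passing vertices. A cell
has diameter at most $\rho_k$. Descending through the scales, it contains at most
$C\rho_{k_0}^{d_f}\prod_{k'}J(k')$ passing vertices. Now $k_0\ge2a\log\ell$, and
$J(k')=1$ for $k'\ge b\log\ell$, so the product is bounded in terms of $a$ and $b$.
Also $\rho_{k_0}\le Cr^2$. Since $b$ is arbitrary, the claim follows, uniformly over
tests.

\medskip\noindent{\sf Step 4.}
\emph{Two kinds of tests at each scale $k<k_*$.}
For the first kind, take a class $\cC^+$ of scale $2k$ and a class of scale $k$. Let
$\cC$ consist of the centers of the latter whose cells meet a cell of $\cC^+$. Put
$j(v)=K'k^2$ for $v\in\Gamma_{\cC^+}$, and $j(v)=\infty$ otherwise. These numbers
are $\cF_\cC$-measurable by nesting, and
$\sum_vq(v,j(v))\le e^{2K_1k-cK'k}\le1$. So this is a test.

For the second kind, take a class $\cC$ of scale $k$. Put
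$j_z(i)=\max(N_z(i),Kk^2)$ if $N_z(i)\le K'k^2$, and $j_z(i)=\infty$ otherwise. Let
\[
W_z(i)=\sum_{v\in Q_z}q(v,j_z(i)),\qquad W(i)=\sum_{z\in\cC}W_z(i).
\]
The sequence $W(i)$ decreases to $0$. At each step at most one term changes. It
either loses at most half its value, or drops to zero from at most
$Ce^{d_fk-cK'k}\le1$. Let $i$ be the first index with $W(i)\le r^{K_2}$. The test is
given by $j(v)=j_z(i)$ for $v\in Q_z$.

We claim that, outside a negligible event, the first $i$ excursions of $\cC$ end
before $\tr$. We may suppose that $i>0$, and then $W(i)\ge r^{K_2}/3$. For $z$ with
$j_z(i)<\infty$, let $Y_z$ count the $v\in Q_z$ for which $E_k^r(v,j_z(i))$ holds.
Since $Kk^2\le j_z(i)\le K'k^2$, Lemma \ref{lem:exc} gives
$E[Y_z\mid\cF_\cC]\ge r^{-CK'}W_z(i)$ and
\[
E[Y_z^2\mid\cF_\cC]\le C'\sum_{v,w\in Q_z}
\frac{q(v,j_z(i))+q(w,j_z(i))}{(1+d(v,w))^{d_f+1}}\le C''W_z(i).
\]
Hence $P(Y_z>0\mid\cF_\cC)\ge cr^{-2CK'}W_z(i)$. By conditional independence and the
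choice of $K_2$, all $Y_z$ vanish with probability at most $e^{-cr}$. The claim
follows from \eqref{eq:key}.

\medskip\noindent{\sf Step 5.}
\emph{Conclusion.}
Discard the $O(\log\ell)$ negligible events above. Let
$v\in U_{\tr}\setminus B_0$. By Step 1, there is a smallest scale at which the cell
of $v$ is light. If it is $k_0$, Step 2 leaves at most $Ce^{K_1k_0}$ possibilities
for $v$.

Otherwise call that scale $2k$. Then $E_{k'}(v,Kk'^2)$ holds for all $k'\le k$, and
$v\in\Gamma_{\cC^+}$ for a class $\cC^+$ of scale $2k$. Let $z$ be the scale $k$
center of $v$, and let $N_z>Kk^2$ be the number of $z$-excursions completed by time
$\tr$. If $N_z>K'k^2$, then $v$ passes a test of the first kind. If $N_z\le K'k^2$,
then Step 4 gives $N_z(i)\le N_z$, so $j_z(i)\le N_z$ and $v$ passes a test of the
second kind. By Step 3,
\[
\sharp(U_{\tr}\setminus B_0)\le Ce^{K_1k_0}+Cr^{K_2+2d_f+1}\log\ell\le r^A,
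\qquad A:=2K_1+K_2+2d_f+2 .
\]
By the choice of $B_0$, we get $\sharp U_{\max(\tr,t_-)}\le r^A$ outside a
negligible event. Finally, if $\sharp U_{t_-}\le r^A$, then by \eqref{eq:tail} we
have $\tc\le2t_-$ with conditional probability at least $\frac12$. By Lemma
\ref{lem:order}, the event $\{\sharp U_{t_-}\le r^A\}$ is therefore negligible, and
hence so is $\{\tr\le t_-\}$. \qed

\subsection{Proof of Propositions \ref{prop:delay} and \ref{prop:flat}}

We use the blocks of Section \ref{sec:rw}. Consider at most $C\ell^2$ independent
non-negative durations, each stochastically dominated by $\zeta_1$. By Bernstein's
inequality, for fixed $\eta>0$,
\begin{equation}\label{eq:clock}
P(\text{some partial sum differs from its mean by more than }\eta\Delta)
\le C\ell^2e^{-c\eta^2(\log\ell)^2}=\negl .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:delay}]
Let $r'=\lfloor r/2\rfloor$, and let $\delta=c\log r'/\ell$ be the bound of Lemma
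\ref{lem:miss}. Fix an odd $m$. \emph{Delete} each even-numbered block independently
with probability $\delta$, and \emph{retain} all other blocks. We first show, by a
replacement argument in the manner of Lindeberg, that
\begin{equation}\label{eq:lind}
P_x(\text{blocks $1,\dots,m$ cover }V)\le
P_x(\text{the retained ones among them meet every ball of radius }r).
\end{equation}

Condition on $z_0,\dots,z_m$, and let $V'$ be the set of vertices at distance more
than $2r'$ from all of them. Let $A_i$ be the set of $v\in V'$ visited by block $i$.
Let $A_i'$ be the set of $v\in V'$ such that block $i$ meets $B(v,r')$ if the block
is retained, and $A_i'=\emptyset$ if it is deleted.

Take a non-empty $W\subseteq V'$. At the first time that block $i$ has met all the
balls $B(v,r')$ with $v\in W$, it is at distance $r'$ from some $v\in W$ that it has
not visited. By Lemma \ref{lem:miss}, it goes on to miss this $v$ with probability
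at least $\delta$. Therefore
\[
P(W\subseteq A_i)\le P(W\subseteq A_i'),
\]
and this is trivially true for $W=\emptyset$ too. Now replace $A_i$ by $A_i'$, one
index at a time. Given the other sets, the union equals $V'$ exactly when the
$i$-th set contains what they leave out. By independence, no replacement lowers the
probability that the union is $V'$. Each of $z_0,\dots,z_m$ lies on an odd-numbered
block, so the balls $B(v,r)$ with $v\notin V'$ are met as well. This proves
\eqref{eq:lind}.

Next we realize the retained blocks within a shorter walk. By \eqref{eq:mix}, from
any start there is a randomized stopping time $\xi$ such that $\xi/T$ is geometric
with mean $1/c_*$, and $X_\xi$ has law $\pi$ and is independent of $\xi$. For an
independent duration $\zeta$, the positions $X_{\zeta\wedge\xi}$ and $X_\zeta$ have
the same law, since both have law $\pi$ given $\xi\le\zeta$. Run the walk with each
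deleted block stopped at $\zeta\wedge\xi$ in place of $\zeta$. The joint law of the
retained blocks is unchanged, and a deleted block now has mean duration at most
$E\xi=\theta/2$. The $m$ durations are independent, with total mean at most
$(1-\delta/4)m\theta+\theta$.

Let $t_-\le t\le t_+$, so that $\delta t\ge ca\Delta$. Choose an odd $m$ with
$|m\theta-(1+\delta/8)t|\le\theta$. By \eqref{eq:clock}, outside negligible events
the original $m$ blocks last at least $t+\delta t/10$, and the shortened ones last
at most $t$. Thus \eqref{eq:lind} gives
\[
P_x(\tc\le t+\delta t/10)\le P_x(\tr\le t)+\negl .
\]
For $t\notin[t_-,t_+]$ the proposition follows from Lemma \ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
By Lemma \ref{lem:order} we may take $t_-\le t\le t_+$. Let $\nu$ be the number of
blocks needed to cover $V$, and put $m=\lfloor t/\theta\rfloor\le C\ell^2$ and
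$j=\lceil\ell\rceil$. For non-empty $W$, let $\mathcal A_W$ be the event that the
first $j$ blocks cover $W$. For all $y,y',z$,
\begin{equation}\label{eq:bridge}
P_y(\mathcal A_W\mid z_j=z)\le C\ell\,P_y(\mathcal A_W)\le C\ell^2P_{y'}(\mathcal A_W).
\end{equation}
Indeed, at the moment when $W$ is covered, the conditional probability that $z_j=z$
has the form $\Pi^i(w,z)$ with $i\ge1$, by memorylessness. So the first inequality
follows from \eqref{eq:Pi}. The second holds because the first block from $y'$
visits $y$ with probability $g(y',y)/g(y,y)\ge c/\ell$, and then starts afresh.

Let $F=\mathbf 1_{\{\nu\le m\}}$. Write $E_i$ for the conditional expectation given
the first $i$ blocks, and $F_i$ for the conditional expectation of $F$ given all
blocks except $i+1,\dots,i+j$. Then
\[
E_{i+1}F-E_iF=E_{i+1}(F-F_i)+(E_{i+1}F_i-E_iF_i).
\]
The last bracket is at most $(1-c)^{j-1}$ in absolute value, because $\Pi\ge c\pi$.
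Also $E(F-F_i)^2=E[(1-F)F_i]$. On $\{F=0\}$, let $W$ be the set missed by the first
$m$ blocks. Then $F_i$ is at most the probability that $j$ fresh blocks from $z_i$
to $z_{i+j}$ cover $W$. By \eqref{eq:bridge} with $y'=z_m$, we get
$E[(1-F)F_i]\le C\ell^2P_x(m<\nu\le m+j)$. Summing the squared martingale increments
over $i<m$ yields
\[
P_x(\nu\le m)P_x(\nu>m)=\Var F\le C\ell^4P_x(m<\nu\le m+j)+\negl .
\]
By \eqref{eq:clock} and Lemma \ref{lem:order}, $|\tc-\theta\nu|\le\eta\Delta/2$
outside a negligible event. Moreover $j\theta=o(\Delta)$. Hence both
$P_x(m<\nu\le m+j)$ and $|P_x(\nu\le m)-P_x(\tc\le t)|$ are at most
$P_x(|\tc-t|\le\eta\Delta)+\negl$, and the proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:window}}\label{sec:window}

We first show that the last vertex to be visited lies in $\cB$ with probability
$1-o(1)$. In this paragraph the constants do not depend on $\delta$. The complement
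of $\cB$ is a union of two overlapping rectangles with unit weights and sides at
least $N/2$, so its resistance diameter is at most $C\ell$. By the commute time
identity and \eqref{eq:exit}, every vertex outside $\cB$ has mean hitting time at
most $Cn\ell$. Hence $V\setminus\cB$ is covered by time $Cn\ell^2$ with probability
$1-o(1)$. On the other hand, for $v$ in the middle half of $\cB$ we have
$p_t(v,v)\ge c/(\delta t)$ for $1\le t\le N^{2/5}$. By Lemma \ref{lem:pot}(b), mean
hitting times between $N^{1/5}$-separated such vertices are at least
$cn\ell/\delta$. The record argument of Lemma \ref{lem:order} gives
$\CT\ge cn\ell^2/\delta$. Since $\tc/\CT\to1$, the claim holds for small $\delta$,
which we now fix.

Choose a vertex $o$ at distance at least $N/4$ from $\cB$. The excursions from $o$
back to $o$ are i.i.d. Call the run of excursions avoiding $\cB$ that precedes each
excursion meeting $\cB$ a \emph{sojourn}; it may be empty. The durations $\xi_i$ of
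the sojourns are i.i.d., and independent of the reduced path obtained by removing
the sojourns. By \eqref{eq:tail}, $E\xi_1^3\le C(n\ell)^3$. Since $\xi_1$ is a
geometric sum, $\Var\xi_1\ge(E\xi_1)^2$.

Let $h(y)=P_y(\tau_o<\tau_\cB)$, and let $g_\cB$ be the Green function, relative to
$\mu$, of the walk killed on $\cB$. By reversibility,
\[
1+E\xi_1=g_\cB(o,o)\sum_y\mu_yh(y)^2 .
\]
Here $g_\cB(o,o)\ge\sum_{t<N/4}p_t(o,o)\ge c\ell$. Fix $b\in\cB$. The function
$u_b-u_o$ is harmonic off $\{b,o\}$ and is $O(\ell)$. By Lemma \ref{lem:pot}(b), at
any $y$ that is $N/10$ away from both $o$ and $\cB$, it exceeds its maximum on $\cB$
by $c\ell$. Optional stopping gives $h(y)\ge c$ for these $y$. Thus
$E\xi_1\ge cn\ell$.

Given the reduced path, the cover time of $\cB$ is a constant plus
$\xi_1+\dots+\xi_J$, with $J$ determined by that path. Round trips between $o$ and
$\cB$ have exponential tails on the scale $n\ell$, by \eqref{eq:tail}. So Lemma
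\ref{lem:order} and the first paragraph give $J\ge c\ell$ with probability $1-o(1)$.
By the Berry--Esseen theorem, uniformly over $x$ and intervals $I$,
\[
P_x(\tc\in I)\le\frac{C|I|}{n\ell^{3/2}}+o(1).
\]
For some $x$, the interval $[\CT(\epsilon'),\CT(\epsilon)]$ has probability at least
$\epsilon'-\epsilon$. This completes the proof. \qed

\subsection{The law of the cover time when $d_f>d_w$}\label{sec:poisson}

Put $\Lambda_0(t):=\sum_ve^{-t\kappa(v)}$. By Lemma \ref{lem:cap},
\begin{equation}\label{eq:slope}
e^{-Cs/n}\le\Lambda_0(t+s)/\Lambda_0(t)\le e^{-cs/n},\qquad s,t\ge0.
\end{equation}
By monotonicity, it is thus enough to consider multiples of $S$ in what follows.
Averaging Lemma \ref{lem:skel} over $x$ with law $\pi$ gives
\begin{equation}\label{eq:Lambda}
\Lambda(t)=(1+O(n^{-c}))\Lambda_0(t),\qquad t\le n\ell^2/2 .
\end{equation}

If $\Lambda_0(2t)\le\ell$, then $t\ge cn\ell$. By Lemma \ref{lem:cap}, we can
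therefore fix $\beta\in(0,1)$ and $M$, independently of $\eta$, with the following
property. For such $t$, on the event of Lemma \ref{lem:skel}(a),
\begin{equation}\label{eq:small}
q_v\le2a_v\le n^{-\beta},\qquad
q_{\{v,w\}}\le n^{-\beta}\sqrt{a_va_w}\ \ (v\ne w),\qquad
q_W\le n^{-4}\ \ (\sharp W=M).
\end{equation}
We then fix $\eta=\beta/(4Md_f)$, so that $S^{d_f}\le Cn^{\beta/(4M)}$.

\begin{Proposition}\label{prop:poisson}
If $d_f>d_w$, then $P_x(\tc\le t)=e^{-\Lambda_0(t)}+O(n^{-c})$ uniformly in $x$ and
$t$. Moreover $\CT=t_*+O(n)$, where $\Lambda_0(t_*)=1$.
\end{Proposition}

\begin{proof}
By monotonicity we may suppose that $1/n\le\Lambda_0(t)\le\ell$. Given $\cS$, the
event $\{v\in U_t\}$ is independent of $U_t\setminus B(v,2S)$. The Chen--Stein bound
\cite[Theorem 1]{AGG} gives
\[
\Big|P_x(U_t=\emptyset\mid\cS)-e^{-\sum_vq_v}\Big|\le
\sum_{d(v,w)\le2S}\big(q_vq_w+\mathbf 1_{\{v\ne w\}}q_{\{v,w\}}\big).
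\]
Under \eqref{eq:small}, the right side is at most $CS^{d_f}n^{-\beta}\ell$. By Lemma
\ref{lem:skel}, also $E_x|\sum_vq_v-\Lambda_0(t)|\le n^{-c}\ell+CS^{d_f}n^{-\beta}$.
This proves the first claim.

Now sum $P_x(\tc>t)$ over $t\le n\ell^2$. By \eqref{eq:slope}, the result is
$t_*+O(n)$. The remaining terms contribute $o(n)$, because $\max_xP_x(\tc>t)$ is
submultiplicative.
\end{proof}

\section{Lamplighter mixing: proof of Theorem \ref{thm:main}}\label{sec:lamp}

The functions $\sigma_W=\prod_{v\in W}\sigma_v$ are orthonormal under the uniform
law on $\{\pm1\}^V$. If the lamps equal $1$ on a random set $U$ and are uniform
elsewhere, their density is
\begin{equation}\label{eq:four}
E\prod_{v\in U}(1+\sigma_v)=\sum_{W\subseteq V}P(W\subseteq U)\,\sigma_W .
\end{equation}
Its squared norm is the second moment computed in \cite[Section 3]{MP}. We also
take from there the idea of first removing crowded configurations.

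\subsection{The critical case: $d_f=d_w$}

\begin{Proposition}\label{prop:sand}
There are $c_1,C_1>0$ such that for all $x$ and $t$,
\[
P_x(\tc>t+C_1\Delta)-\ell^{-6}\le D_x(t)\le P_x(\tc>t+c_1\Delta)+\ell^{-6}.
\]
\end{Proposition}

\begin{proof}
For the lower bound take $r=\ell$. Since $d_f\ge2$, uniform lamps all equal $1$ on
some ball of radius $r$ with probability at most $n2^{-c\ell^2}$. On $\{\tr>t\}$
there is such a ball at time $t$. Hence $D_x(t)\ge P_x(\tr>t)-\negl$. By Proposition
\ref{prop:few}, the Markov property at $\tr$ and \eqref{eq:tail},
\[
P_x(\tc>\tr+C_1\Delta)\le C\ell^{A-cC_1}+\negl .
\]
A large $C_1$ gives the lower bound.

For $t<t_-$ the upper bound follows from Lemma \ref{lem:order}, so let $t\ge t_-$.
Condition on $X_t=y$, and write $P^y$ for the conditional law. By the Markov
property at time $t-T$, \eqref{eq:mix} and \eqref{eq:tail},
\[
P^y(v\in U_t)\le CP_x(\tau_v>t-T)\le n^{-c}.
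\]
Let $\mathcal A=\{\sharp U_t\le\sqrt\ell\}$, and let $f$ be the density of the lamps
restricted to $\mathcal A$. As in \eqref{eq:four},
\[
\|f-P^y(\mathcal A)\|_2^2=\sum_{W\ne\emptyset}P^y(W\subseteq U_t,\mathcal A)^2
\le n^{-c}E^y[2^{\sharp U_t};\mathcal A]\le n^{-c}2^{\sqrt\ell}.
\]
Averaging over $y$ and using \eqref{eq:mix}, we get
$D_x(t)\le P_x(\sharp U_t>\sqrt\ell)+n^{-c}$. Now take $r=\ell^{1/(2A)}$. By
Propositions \ref{prop:few} and \ref{prop:delay},
\[
P_x(\sharp U_t>\sqrt\ell)\le P_x(\tr>t)+\negl\le P_x(\tc>t+c_1\Delta)+\negl .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put $s=\CT(\epsilon)$ and $\eta=c_1/8$. For every $x$ we have
$P_x(\tc>s)\le\epsilon$. Apply Proposition \ref{prop:flat} at $t=s+2\eta\Delta$.
Either $P_x(\tc>t)\le\epsilon/2$, or the interval $[s+\eta\Delta,s+3\eta\Delta]$ has
probability at least $\ell^{-5}$. In both cases
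\[
P_x(\tc>s+3\eta\Delta)\le\epsilon-\ell^{-5}.
\]
Next, some $x$ has $P_x(\tc\ge s)>\epsilon$. For this $x$, apply the proposition at
$t=s-2\eta\Delta$. Either $P_x(\tc\le t)\le(1-\epsilon)/2$, or the interval
$[s-3\eta\Delta,s-\eta\Delta]$ has probability at least $\ell^{-5}$. In both cases
\[
P_x(\tc\ge s-3\eta\Delta)\ge\epsilon+\ell^{-5}.
\]
Proposition \ref{prop:sand} now gives
\[
s-(C_1+4\eta)\Delta\le\MT(\epsilon)\le s-(c_1-4\eta)\Delta ,
\]
with constants that do not depend on $\epsilon$. By Lemma \ref{lem:order},
$s/\CT\to1$ and $\Delta=o(\CT)$. So there is cutoff at $\CT$.
\end{proof}

\subsection{The transient case: $d_f>d_w$}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The formula for the law of $\tc$ follows from Proposition \ref{prop:poisson},
\eqref{eq:Lambda} and monotonicity. Since $D_x$ is also monotone, it suffices to
prove its formula for multiples $t$ of $S$ with
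\[
\Lambda_0(2t)=\sum_va_v^2\in[1/K,K],
\]
where $K$ is any fixed number. We keep $\beta$, $M$ and $S$ from Section
\ref{sec:poisson}. We condition on $\cS$, and work on the event of Lemma
\ref{lem:skel}(a), where \eqref{eq:small} holds.

Remove the crowded points of $U_t$ by setting
\[
\tilde U:=\{v\in U_t:\sharp(U_t\cap B(v,2S))<M\},\qquad
\tilde q_W:=P_x(W\subseteq\tilde U\mid\cS).
\]
By \eqref{eq:small},
\begin{equation}\label{eq:trunc}
P_x(\tilde U\ne U_t\mid\cS)\le n(CS^{d_f})^Mn^{-4}\le n^{-2}.
\end{equation}
Join two vertices if their distance is at most $6S$. The event $\{v\in\tilde U\}$
depends only on the pieces that start in $B(v,3S)$. Hence $\tilde q_W$ factorizes
over the connected components of $W$.

Let $\sharp W=j\ge2$, and let $v\in W$ maximize $a_v$. We claim that
\begin{equation}\label{eq:cluster}
\max\Big(\tilde q_W,\prod_{w\in W}\tilde q_w\Big)\le2a_vn^{-\beta j/(2M)}.
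\end{equation}
For the product this is immediate from \eqref{eq:small}. For $\tilde q_W$ with
$j\le2M$, use the bound on pairs in \eqref{eq:small}. If $j>2M$ and $\tilde q_W>0$,
then $W$ contains at least $j/M$ points that are pairwise more than $2S$ apart.
These are unvisited independently, so
$\tilde q_W\le2a_vn^{-\beta(j/M-1)}$. This proves \eqref{eq:cluster}.

At most $(CS^{d_f})^j$ connected sets of size $j$ contain a given vertex. Hence
\[
\sum_{W\text{ connected},\ \sharp W\ge2}
\Big(\tilde q_W^2+\prod_{w\in W}\tilde q_w^2\Big)
\le8K\sum_{j\ge2}\big(CS^{d_f}n^{-\beta/M}\big)^j\le n^{-c}.
\]
Also $\sum_v\tilde q_v^2\le4K$. We have $\tilde q_W=\prod_{w\in W}\tilde q_w$ unless
some component of $W$ has two or more points. Singling out one such component and
summing freely over the others gives
\[
\sum_W\Big(\tilde q_W-\prod_{w\in W}\tilde q_w\Big)^2\le n^{-c}e^{4K+1}.
\]
By \eqref{eq:four} and \eqref{eq:trunc}, the conditional law of the lamps is
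therefore within $o(1)$ in total variation of the product law with density
$\prod_v(1+\tilde q_v\sigma_v)$.

By Pinsker's inequality, this product law is within
$C(\sum_v(\tilde q_v-a_v)^2)^{1/2}$ of the non-random law $\mathbb Q$ with density
$\prod_v(1+a_v\sigma_v)$. That distance tends to $0$ in probability. Indeed,
$|\tilde q_v-q_v|\le n^{-2}$ and $(q_v-a_v)^2\le a_v|q_v-a_v|$. Lemma
\ref{lem:skel}(b) handles the vertices outside $B(x,S)$, and those inside contribute
at most $CS^{d_f}n^{-2\beta}$.

The position $X_t$ is $\cS$-measurable, and its law is within $o(1)$ of $\pi$. So
$D_x(t)$ differs by $o(1)$ from the distance between $\mathbb Q$ and the uniform
law. Put $s=\sum_va_v^2$. Since $\max_va_v\to0$, the central limit theorem shows
that under the uniform law $\sum_v\log(1+a_v\sigma_v)$ is asymptotically normal,
with mean $-s/2$ and variance $s$. With $Z$ standard normal, we obtain
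\[
D_x(t)=E\big(1-e^{\sqrt sZ-s/2}\big)_++o(1)=\erf\big(\sqrt{s/8}\big)+o(1).
\]
By \eqref{eq:Lambda}, this is the stated profile.

It follows that $\Lambda_0(2\MT(\epsilon))\to8(\erf^{-1}\epsilon)^2$. By
\eqref{eq:slope}, we get $2\MT(\epsilon)=t_*+O(n)$ and
$\MT(\epsilon)-\MT(\epsilon')\asymp n$. Finally, $t_*=\CT+O(n)$ by Proposition
\ref{prop:poisson}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} Y. Abe, Second-order term of cover time for planar simple random
walk. J. Theoret. Probab. 34 (2021), 1689--1747.

\bibitem{Ald} D. Aldous, Threshold limits for cover times. J. Theoret. Probab. 4
(1991), 197--211.

\bibitem{AF} D. Aldous and J. A. Fill, Reversible Markov chains and random walks on
graphs. Unfinished monograph, 2002, recompiled 2014.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for
Poisson approximations: the Chen--Stein method. Ann. Probab. 17 (1989), 9--25.

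\bibitem{Bel} D. Belius, Gumbel fluctuations for cover times in the discrete torus.
Probab. Theory Related Fields 157 (2013), 635--689.

\bibitem{BHT} N. Berestycki, J. Hermon and L. Teyssier, On the universality of
fluctuations for the cover time. {\tt arXiv:2202.02255}.

\bibitem{Del} T. Delmotte, Parabolic Harnack inequality and estimates of Markov
chains on graphs. Rev. Mat. Iberoamericana 15 (1999), 181--232.

\bibitem{DDMP} A. Dembo, J. Ding, J. Miller and Y. Peres, Cut-off for lamplighter
chains on tori: dimension interpolation and phase transition. Probab. Theory
Related Fields 173 (2019), 605--650.

\bibitem{DKN} A. Dembo, T. Kumagai and C. Nakamura, Cutoff for lamplighter chains
on fractals. Electron. J. Probab. 23 (2018). {\tt arXiv:1711.02788}.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Cover times for
Brownian motion and random walks in two dimensions. Ann. of Math. 160 (2004),
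433--464.

\bibitem{HJ} O. H\"aggstr\"om and J. Jonasson, Rates of convergence for lamplighter
processes. Stochastic Process. Appl. 67 (1997), 227--249.

\bibitem{LPW} D. A. Levin, Y. Peres and E. L. Wilmer, Markov chains and mixing
times. American Mathematical Society, Providence, RI, 2009.

\bibitem{Mat} P. Matthews, Covering problems for Markov chains. Ann. Probab. 16
(1988), 1215--1228.

\bibitem{MP} J. Miller and Y. Peres, Uniformity of the uncovered set of random walk
and cutoff for lamplighter chains. Ann. Probab. 40 (2012), 535--577.

\bibitem{PR} Y. Peres and D. Revelle, Mixing times for random walks on finite
lamplighter groups. Electron. J. Probab. 9 (2004), 825--845.

\bibitem{Zhou} Y. Zhou, A limit law for the cover time of the two-dimensional
discrete torus. Preprint, 2026, {\tt arXiv:2610.01852}.

\end{thebibliography}
\end{document}
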